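\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Petrie's conjecture and theta functions]{Petrie's conjecture and\\
the zeros of a theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold with the integral cohomology ring of
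$\C\PP^n$, and write $p_1(M)=bx^2$. Petrie's conjecture predicts that
$M$ has the Pontrjagin classes of $\C\PP^n$ if it carries a nontrivial
circle action. We prove this when the equivariant first Pontrjagin
class is a positive definite quadratic form and $b>\frac56(n+1)$. The
bound on $b$ may be replaced by an inequality on the weights at a
single fixed point. In particular, the conjecture holds in the range
$b>\frac56(n+1)$ for actions of nonabelian compact connected groups,
provided that $n$ is even or there is a fixed point. This extends a
result of Dessai, valid for $b\ge n+1$. We do not settle the conjecture
in general.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Cohomology projective spaces}
\label{subsec:cp}
Throughout, $M$ is a {\it cohomology $\C\PP^n$}, with $n\ge2$. By this
we mean a closed smooth manifold such that
\[
H^*(M,\Z)=\Z[x]/(x^{N})\,,\qquad |x|=2\,,\quad N:=n+1\,.
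\]
We orient $M$ by $x^n$, and we define the integer $b$ by
$p_1(M)=bx^2$. The Pontrjagin class of $M$ is called {\em standard} if
$p(M)=(1+x^2)^{N}$. The following was conjectured by T.~Petrie
\cite{P}, who stated it for manifolds homotopy equivalent to $\C\PP^n$:
\begin{quote}
if $S^1$ acts smoothly and nontrivially on $M$, then the Pontrjagin
class of $M$ is standard.
\end{quote}

Petrie's conjecture is known for $n\le4$ (\cite{Dj}, \cite{J}), for
actions with at most four fixed components (see \cite{Ma}), and for
actions preserving a stable complex structure with $c_1=Nx$
(\cite{Ha}). It also holds for effective actions of tori of rank
greater than $N/4$; see \cite{DW}.

The work closest to ours is that of A.~Dessai (\cite{D1}, \cite{D2}).
He considered actions of $\Pin(2)$ which are trivial on cohomology, and
which have a fixed point if $n$ is odd. Using twisted Witten genera, he
showed that $b\le N$, and that $p(M)$ is standard if $b=N$. He deduced
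the conjecture for such actions when $n<12$.

\subsection{Two quadratic forms}
\label{subsec:forms}
Fix a nontrivial smooth circle action on $M$. The facts below may be
found in \cite[Chapter VII]{B} and \cite{P}. Each component $F_i$ of
the fixed point set has cohomology ring $\Z[x]/(x^{m_i})$, and
$\sum m_i=N$. The equivariant cohomology of $M$ is
\begin{equation}
\label{eq:ring}
H^*_{S^1}(M,\Z)=\Z[y,z]\Big/\prod_j(y-a_jz)^{m_j}\,.
\end{equation}
Here $z$ generates $H^2(BS^1,\Z)$, and $y$ is the Euler class of an
equivariant line bundle lifting $x$. The integers $a_j$ are distinct,
and $y$ restricts to $x+a_iz$ on $F_i$.

By \eqref{eq:ring}, the equivariant first Pontrjagin class of $M$ is a
binary quadratic form, $P(y,z)$. We shall compare it with
\[
P_0(y,z):=\sum_j m_j(y-a_jz)^2\,,
\]
the corresponding form for the linear action on $\C\PP^n$ with weights
$a_j$. If $w_k$ are the weights of the normal representation at $F_i$,
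then
\begin{equation}
\label{eq:values}
P(1,0)=b\,,\qquad P_0(1,0)=N\,,\qquad P(a_i,1)=\sum_k w_k^2>0\,.
\end{equation}

\subsection{Main results}
\label{subsec:res}
In Theorem~\ref{thm:main}, we prove that $p(M)$ is standard as soon as
$P$ is positive definite and
\begin{equation}
\label{eq:hyp}
P(v)>\tfrac56\,P_0(v)\,,\quad\text{for at least one }v\in\R^2\,.
\end{equation}
For the actions considered by Dessai, $P$ is positive definite
whenever $b>0$. Thus the conjecture holds for them in the whole range
$b>\frac56N$. It also holds for every $b>0$, if the weights at one
fixed point are close enough to those of the linear action. See
Theorem~\ref{thm:pin}. Example~\ref{ex:fake} gives homotopy projective
spaces with $\frac56N<b<N$.

These results fall short of the full conjecture, since our method
needs both the definiteness of $P$ and inequality \eqref{eq:hyp}; see
Remark~\ref{rem:limits}.

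In Section~\ref{sec:theta}, we represent the quotient of the
equivariant Witten classes of $M$ and of $\C\PP^n$ by a theta function
$\Psi$ in two variables. This is a dual form of the vanishing theorems
of K.~Liu \cite{L} and Dessai \cite{D1}. We prove it by Liu's modularity
argument, phrased in the geometric language of equivariant elliptic
cohomology (compare \cite{G}).

The new step is in Section~\ref{sec:zeros}. There we show that
\eqref{eq:hyp} forces $\Psi$ to satisfy the duplication formula of the
Jacobi theta function, and that this formula locates the zeros of
$\Psi$. (Multiplicative symmetries of this kind were used by B.~Heim
and A.~Murase \cite{HM} to characterize Borcherds products.) One
sequence of possible Pontrjagin classes remains. In
Section~\ref{sec:pont}, an integrality theorem excludes all of them
except the standard one.

\section{The theta function of an action}
\label{sec:theta}

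\subsection{Functions of type $R$}
\label{subsec:type}
For $\tau$ in the upper half plane $\HH$, set $q=e^{2\pi i\tau}$,
$\Lambda=\Z+\Z\tau$ and $E=\C/\Lambda$. Let
\[
\theta(u,\tau)=\frac{\sin\pi u}{\pi}\prod_{m\ge1}
\frac{(1-q^me^{2\pi iu})(1-q^me^{-2\pi iu})}{(1-q^m)^2}\,,
\qquad \varphi(u,\tau)=\frac{\theta(u,\tau)}{u}\,.
\]
The zeros of $\theta$ are simple, and they are the points of $\Lambda$.
The function $\varphi$ is even, and $\varphi(0,\tau)=1$. For
$\mu,\nu\in\Z$, and for $g\in SL_2(\Z)$ with bottom row $(c,d)$, one has
the classical formulas
\begin{align}
\label{eq:per}
\theta(u+\mu+\nu\tau,\tau)&=(-1)^{\mu+\nu}
e^{-\pi i(\nu^2\tau+2\nu u)}\,\theta(u,\tau)\,,\\
\label{eq:mod}
\varphi\Big(\frac{u}{c\tau+d},g\tau\Big)&=
e^{\pi icu^2/(c\tau+d)}\,\varphi(u,\tau)\,.
\end{align}
Both $f=\theta$ and $f=\varphi$ satisfy the {\em duplication formula}
\begin{equation}
\label{eq:dup}
f(2u,2\tau)\,f\Big(u,\frac\tau2\Big)\,f\Big(u,\frac{\tau+1}2\Big)
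=f(2u,\tau)\,f(u,\tau)^2\,.
\end{equation}
To see this, multiply the infinite products for $q^{1/2}$ and
$-q^{1/2}$, treating even and odd $m$ separately.

Let $R$ be a quadratic form on $\Z^2$ whose bilinear form
$R(\cdot,\cdot)$ is integral. A meromorphic function $f$ of
$v=(y,z)\in\C^2$ has {\em type $R$} if
\begin{equation}
\label{eq:type}
f(v+\mu+\nu\tau)=(-1)^{R(\mu)+R(\nu)}
e^{-\pi i(R(\nu)\tau+2R(\nu,v))}f(v)\,,
\end{equation}
for all $\mu,\nu\in\Z^2$. We may write $R=\sum e_k\ell_k^2$, with
$e_k\in\Z$ and $\ell_k\in\{y,z,y+z\}$. By \eqref{eq:per}, the function
$\Theta_R:=\prod\theta(\ell_k,\tau)^{e_k}$ has type $R$. So $f$ has type
$R$ exactly when $f/\Theta_R$ is $\Lambda^2$-periodic. It now follows
from \eqref{eq:mod} that
\begin{equation}
\label{eq:slash}
f(v)\longmapsto e^{-\pi icR(v)/(c\tau+d)}f\Big(\frac{v}{c\tau+d}\Big)
\end{equation}
carries functions of type $R$ for $g\tau$ to functions of type $R$ for
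$\tau$.

The entire functions of type $R$ are the sections of a line bundle
$\LL_R$ on $E\times E$. If $R$ is positive definite, then $\LL_R$ is
ample, and therefore $H^0(\LL_{-R})=H^1(\LL_{-R})=0$; see
\cite[\S16]{Mu}. If $R$ takes a negative value, then $H^0(\LL_R)=0$.
Indeed, $R(v)<0$ for some primitive $v\in\Z^2$, and $\LL_R$ has degree
$R(v)$ on every translate of the elliptic curve with direction $v$.

\subsection{A characteristic class}
\label{subsec:class}
Set
\[
Q:=P_0-P=\lambda y^2+2\beta yz+\gamma z^2\,,\qquad \lambda=N-b\,.
\]
Since $p_1\equiv w_2^2$ modulo $2$ for every real vector bundle, $\beta$
is an integer. For the same reason, $w_2(M)\equiv bx$.

For a real bundle $V$ with formal roots $\pm\xi_k$, write
$\varphi(V)=\prod\varphi(\xi_k,\tau)$. Consider the class
\begin{equation}
\label{eq:Phi}
\Phi:=\varphi(TM)^{-1}\prod_j\varphi(y-a_jz)^{m_j}
\end{equation}
in the completion of $H^*_{S^1}(M,\C)$. Let $\Phi_i(x,z,\tau)$ be its
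restriction to $F_i$.

Give the normal bundle of $F_i$ the complex structure with positive
weights $w_k$, and denote its equivariant Chern roots by $x_k+w_kz$.
Orient $F_i$ accordingly, and put
$\epsilon_i=\int_{F_i}x^{m_i-1}=\pm1$. Apply the localization formula
to the classes $(y-a_iz)^l\prod_{j\ne i}(y-a_jz)^{m_j}$, for
$0\le l<m_i$. Their integrals over $M$ vanish, except for the last one,
which is $1$. We get
\[
\prod_k(x_k+w_kz)=\epsilon_i\prod_{j\ne i}(x+(a_i-a_j)z)^{m_j}\,,
\]
and consequently
\begin{equation}
\label{eq:Phii}
\Phi_i=\epsilon_i\,\frac{\varphi(x)^{m_i}}{\varphi(TF_i)}\cdot
\frac{\prod_{j\ne i}\theta(x+(a_i-a_j)z)^{m_j}}
{\prod_k\theta(x_k+w_kz)}\,.
\end{equation}
So $\Phi_i$ is a polynomial in $x$, taken modulo $x^{m_i}$, with
coefficients meromorphic in $z$. Fix a positive integer $K$ divisible
by all the normal weights and by all the differences $a_i-a_j$,
$i\ne j$. If $Kz\notin\Lambda$, then each $\Phi_i$ is holomorphic at
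$z$, $\Phi_i(0,z,\tau)\ne0$, and the points $a_iz$ are distinct in $E$.
At $q=0$ the same holds, with $\Z$ in place of $\Lambda$.

\begin{theorem}
\label{thm:psi}
Assume that $P$ is positive definite. For each $\tau\in\HH$, there is a
unique entire function $\Psi(y,z,\tau)$ of type $Q$ such that
\begin{equation}
\label{eq:jets}
\Psi(x+a_iz,z,\tau)\equiv\Phi_i(x,z,\tau)\pmod{x^{m_i}}\,,
\quad\text{for all }i\,.
\end{equation}
Moreover:
\begin{enumerate}
\item \label{it:1}
$\Psi(0,0,\tau)=1$, the form $Q$ is positive semidefinite, and
$0\le\lambda<N$. If $\lambda=0$, then $\Psi$ does not depend on $y$.
\item \label{it:2}
The transformation \eqref{eq:slash}, with $R=Q$, carries
$\Psi(\cdot,\cdot,g\tau)$ to $\Psi(\cdot,\cdot,\tau)$.
\item \label{it:3}
$\Psi$ is holomorphic on $\C^2\times\HH$. For $z$ near the real axis,
it extends holomorphically to $q=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
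The function $G=\prod_j\theta(y-a_jz)^{m_j}$ has type $P_0$. Its divisor
on $E\times E$ is $\Gamma=\sum m_i\Gamma_i$, where $\Gamma_i$ is the
graph of multiplication by $a_i$. We regard $\Gamma$ as a closed
subscheme.

On $F_i$, the class $P(x+a_iz,z)$ equals
$p_1(F_i)+\sum(x_k+w_kz)^2$. Together with \eqref{eq:per} and
\eqref{eq:Phii}, this shows that $\Phi_i(y-a_iz,z,\tau)$ obeys
\eqref{eq:type}, with $R=Q$, for all translations preserving the line
$y=a_iz$. Hence the $\Phi_i$ define a meromorphic section $\sigma$ of
$\LL_Q|_\Gamma$, regular where $Kz\notin\Lambda$. We claim that $\sigma$
is regular everywhere.

We first check this over a real point $z_0$. Put $X=e^{2\pi iy}$ and
$t=e^{2\pi iz}$. For $z\ne z_0$ near $z_0$, there is a unique polynomial
$S(X)$ of degree at most $n$ which agrees with $e^{\pi i(N+b)y}\Phi_i$
to order $m_i$ at $X=t^{a_i}$, for every $i$. Consider the sums
\[
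I_l=\sum_i\Res_{X=t^{a_i}}
\frac{X^lS(X)\,dX}{\prod_j(X-t^{a_j})^{m_j}}\,,\qquad 0\le l\le n\,.
\]
Computing the residue at infinity, we see that the $I_l$ are related
to the coefficients of $S$ by a unitriangular matrix over
$\C[t^{\pm1}]$.

Let the subscript $0$ denote evaluation at $q=0$. By \eqref{eq:Phii},
up to a constant and a power of $e^{\pi iz}$, the sum $I_l$ equals
\[
\sum_i\int_{F_i}
\frac{e^{\pi i(b+2l+2)y}}
{\varphi_0(TF_i)\prod_k\theta_0(x_k+w_kz)}\cdot\frac{\Phi}{\Phi_0}\,.
\]
After the usual rescaling by $2\pi i$, the coefficients of the powers
of $q$ in $\Phi/\Phi_0$ are Chern characters of equivariant virtual
bundles. Moreover, $M$ has a $\Spin^c$-structure with class $bx$, and
the action lifts to it, since $H^1(M,\Z)=0$ (see \cite{P}, \cite{HY}).
By the fixed point formula \cite{AS}, each $q$-coefficient of $I_l$ is
then, up to a factor of the same kind, the equivariant index of a
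twisted Dirac operator. In particular, it is an entire function of $z$.

For our given $\tau$, the $q$-series of $I_l$ converges uniformly on
every sufficiently small circle around $z_0$. By the maximum principle,
$I_l$ is holomorphic at $z_0$, and so are the coefficients of $S$. The
function $e^{-\pi i(N+b)y}S(e^{2\pi iy})$ is multiplied by
$(-1)^\lambda$ under $y\mapsto y+1$, as \eqref{eq:type} requires. It
therefore represents $\sigma$ along all the lines $y=a_jz+\mu$,
$\mu\in\Z$. These include all branches of $\Gamma$ through the points
$(a_iz_0,z_0)$. Hence $\sigma$ is regular over $z_0$.

Now let $z_0$ be any point with $Kz_0\in\Lambda$. Choose
$g\in SL_2(\Z)$ such that $z_0/(c\tau+d)$ is real. By \eqref{eq:mod} and
\eqref{eq:Phi}, the transformation \eqref{eq:slash} identifies the
sections $\sigma$ for $g\tau$ and for $\tau$. This reduces the claim to
the real case.

Consider next the exact sequence
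\[
0\longrightarrow\LL_{-P}\xrightarrow{\ G\ }\LL_Q
\longrightarrow\LL_Q|_\Gamma\longrightarrow0\,.
\]
Since $H^0(\LL_{-P})=H^1(\LL_{-P})=0$, the section $\sigma$ has a unique
extension, $\Psi$. Uniqueness gives Part~\eqref{it:2}.

Part~\eqref{it:1}. From \eqref{eq:Phi} and \eqref{eq:jets} we get
$\Psi(0,0,\tau)=1$. Thus $H^0(\LL_Q)\ne0$, and $Q$ is positive
semidefinite. Also $\lambda<N$, because $b>0$. If $\lambda=0$, then
$\beta=0$, so $\Psi$ is entire and $\Lambda$-periodic in $y$.

Part~\eqref{it:3}. Suppose that $\lambda>0$, and write
$\Psi=\sum c_rX^r$, with $r\in\frac\lambda2+\Z$. The law
\eqref{eq:type} for $y\mapsto y+\tau$ reads
\begin{equation}
\label{eq:rec}
c_{r+\lambda}=(-1)^\lambda\,t^\beta\,q^{r+\lambda/2}\,c_r\,.
\end{equation}
The solutions of \eqref{eq:rec} form a $\lambda$-dimensional space, with
coordinates $c_r$, $-\frac\lambda2<r\le\frac\lambda2$. The corresponding
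basis is holomorphic in $(y,z,q)$, for $|q|<1$. A nonzero element of
this space has exactly $\lambda$ zeros modulo $\Lambda$ if $q\ne0$. If
$q=0$, it involves only exponents with $|r|\le\frac\lambda2$, so it has
at most $\lambda$ zeros modulo $\Z$.

Since $\lambda<N$, the linear system \eqref{eq:jets} for the coordinates
of $\Psi$ has rank $\lambda$ whenever $Kz\notin\Lambda$, or $q=0$ and
$Kz\notin\Z$. So $\Psi$ is holomorphic there. If $\lambda=0$, the same
conclusion follows from $\Psi=\Phi_i(0,z,\tau)$. Cauchy's formula in the
variable $z$ now gives holomorphy at the remaining points.
\end{proof}

\section{Duplication and zeros}
\label{sec:zeros}

In this section, we assume that $P$ is positive definite and that
\eqref{eq:hyp} holds. Our aim is to compute $\Psi$ at $z=0$.

\begin{proposition}
\label{prop:zero}
There is an integer $k\ge0$ such that $\lambda=3k$ and
\[
\Psi(y,0,\tau)=\Big(\frac{\theta(2y,\tau)}{2\,\theta(y,\tau)}\Big)^k\,.
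\]
\end{proposition}

For $\lambda=0$, this is contained in
Theorem~\ref{thm:psi}\eqref{it:1}. We suppose from now on that
$\lambda>0$. The proof needs three lemmas.

\begin{lemma}
\label{lem:dup}
The function $\Psi$ satisfies the duplication formula:
\[
\Psi(2v,2\tau)\,\Psi\Big(v,\frac\tau2\Big)\,
\Psi\Big(v,\frac{\tau+1}2\Big)=\Psi(2v,\tau)\,\Psi(v,\tau)^2\,.
\]
\end{lemma}

\begin{proof}
Write $\Psi=\Theta_Q\cdot h$, where $h(\cdot,\tau)$ is
$\Lambda^2$-periodic. The functions $h(2v,2\tau)$, $h(v,\frac\tau2)$,
$h(v,\frac{\tau+1}2)$ and $h(2v,\tau)$ are $\Lambda^2$-periodic too, and
$\Theta_Q$ satisfies the duplication formula. Hence both sides of the
asserted identity have type $6Q$. Let $H$ be their difference.

Replacing $(x,z)$ by $(2x,2z)$ in $\Phi_i$ doubles all the formal roots
in \eqref{eq:Phi}. So \eqref{eq:dup}, for $f=\varphi$, shows that each
$\Phi_i$ satisfies the duplication formula. By \eqref{eq:jets}, $H$
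vanishes to order at least $m_i$ along $\Gamma_i$, for all $i$. Thus
$H/G$ is an entire function of type
\[
6Q-P_0=5P_0-6P\,.
\]
This form takes a negative value, by \eqref{eq:hyp}. Therefore $H=0$.
\end{proof}

The duplication formula implies that the zeros of $\Psi$ move linearly
with $\tau$.

\begin{lemma}
\label{lem:flat}
Let $z$ be real and irrational. There are numbers $u_l\in\R$ and
$s_l\in\frac1{\lambda!}\Z$, $1\le l\le\lambda$, such that, for every
$\tau\in\HH$, the zeros of $\Psi(\cdot,z,\tau)$ modulo $\Lambda$ are the
points $u_l+s_l\tau$.
\end{lemma}

\begin{proof}
The coefficients $c_r$ of $\Psi$ are holomorphic at $q=0$, and not all
of them vanish identically. By \eqref{eq:rec}, the Newton polygon of
$\sum c_r(q)X^r$ is invariant under the map
$(r,e)\mapsto(r+\lambda,e+r+\frac\lambda2)$, which raises slopes by $1$.
So its edges with slope in $[0,1)$ have total width $\lambda$. By the
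Newton--Puiseux theorem, they give $\lambda$ zeros $X(q)$, counted with
multiplicity, which are convergent Puiseux series. For small $q$, these
are all the zeros modulo $q^{\Z}$. They are permuted by the monodromy
around $q=0$, so their exponents lie in $\frac1{\lambda!}\Z$.

Taking logarithms, we find that, for $\im\tau$ large, every zero of
$\Psi(\cdot,z,\tau)$ lies on a branch
\begin{equation}
\label{eq:branch}
y(\tau)=u+s\tau+\sum_{e>0}\kappa_e\,e^{2\pi ie\tau}\,,
\qquad u\in\C\,,\quad s,e\in\tfrac1{\lambda!}\Z\,.
\end{equation}
Define the {\em order} of a branch to be the least $e$ with
$\kappa_e\ne0$, or $\infty$ if there is none.

Suppose that a branch of finite order exists, for some irrational
$z\in\R$. Choose $z$ and the branch $y(\tau)$ so that its order $e$ is as
small as possible. The function $y(\tau/2)$ has order $e/2$, and it is a
zero of the left-hand side in Lemma~\ref{lem:dup}. Hence either
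$y(\tau/2)$ is a branch of zeros of $\Psi(\cdot,z,\tau)$, or
$2y(\tau/2)$ is a branch of zeros of $\Psi(\cdot,2z,\tau)$. Both cases
contradict the minimality of $e$.

So all branches are affine. Represent them modulo $\Lambda$ by
$u_l+s_l\tau$. The quotient
$\Psi(y,z,\tau)/\prod_l\theta(y-u_l-s_l\tau,\tau)$ has no poles for
$\im\tau$ large. Its polar set in $\C\times\HH$ is a union of graphs of
affine functions of $\tau$, hence it is empty. Since
$\Psi(\cdot,z,\tau)$ has exactly $\lambda$ zeros modulo $\Lambda$, we
have found all of them, for every $\tau$.

Finally, suppose that $u_l\notin\R$. Choose a nonzero $s\in s_l+\Z$
with sign opposite to that of $\im u_l$, and pick any $i$. Then
$\tau=(a_iz-u_l)/s$ belongs to $\HH$, and
$\Phi_i(0,z,\tau)=\Psi(a_iz,z,\tau)=0$. This is impossible, because
$Kz\notin\Lambda$.
\end{proof}

Next we move $z$ off the real axis, and use the two extreme fixed
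components to restrict the slopes $s_l$.

\begin{lemma}
\label{lem:half}
If $\Psi(y,0,\tau_0)=0$, then $\im y\in\frac12\Z\cdot\im\tau_0$.
\end{lemma}

\begin{proof}
For $z$ outside a discrete subset of $\C$, the zeros of
$\Psi(\cdot,z,\tau_0)$ are locally holomorphic functions of $z$. Let
$z_0$ be an irrational real number outside this subset, and let
$y_0(z)$ be such a function, defined on a small disc $D$ around $z_0$.
We will show that
\[
s:=\im y_0(z_0)/\im\tau_0\in\tfrac12\Z\,.
\]
Since $\Psi(\cdot,0,\tau_0)$ is not identically zero, the lemma then
follows from Hurwitz's theorem, by letting $z_0$ tend to $0$.

Suppose that $s\notin\frac12\Z$. After adding a multiple of $\tau_0$ to
$y_0$, we may assume that $0<|s|<\frac12$. By Lemma~\ref{lem:flat},
$\im y_0(z)/\im\tau_0$ lies in $\frac1{\lambda!}\Z$ for all irrational
$z\in D\cap\R$. By continuity, it is equal to $s$ on $D\cap\R$. Thus the
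holomorphic function $u(z):=y_0(z)-s\tau_0$ is real on $D\cap\R$.
Using Lemma~\ref{lem:flat} again, we get
\begin{equation}
\label{eq:line}
\Psi(u(z)+s\tau,z,\tau)=0\,,
\end{equation}
for all $\tau\in\HH$ and all irrational $z\in D\cap\R$. By
Theorem~\ref{thm:psi}\eqref{it:3}, equation \eqref{eq:line} holds on the
whole of $D\times\HH$.

Set $A=\max a_j-\min a_j$; it is positive, since the action is
nontrivial. One of the two extreme weights $a_i$ satisfies
$|a_i-u'(z_0)|\ge A/2$. Take $z$ close to $z_0$, with real part $z_0$ and
imaginary part $\delta\ne0$, and put
\[
\tau=\frac{a_iz-u(z)}{s}\,.
\]
For the appropriate sign of $\delta$, and $|\delta|$ small, we have
\[
\im\tau=\frac{|a_i-u'(z_0)|}{|s|}\,|\delta|+O(\delta^2)>A\,|\delta|\,.
\]
Then \eqref{eq:line} gives $\Phi_i(0,z,\tau)=\Psi(a_iz,z,\tau)=0$. On
the other hand, $0<|\im((a_i-a_j)z)|<\im\tau$ for all $j\ne i$. So no
factor in the numerator of \eqref{eq:Phii} vanishes at $x=0$, a
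contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Let $y=\alpha+\alpha'\tau$ be a zero of $\Psi(\cdot,0,\tau)$, with
$\alpha,\alpha'\in\R$. Lemma~\ref{lem:half} gives
$\alpha'\in\frac12\Z$. By Theorem~\ref{thm:psi}\eqref{it:2}, the point
$y/\tau=\alpha'-\alpha\cdot(-1/\tau)$ is a zero of
$\Psi(\cdot,0,-1/\tau)$, so $\alpha\in\frac12\Z$ as well. Since
$\Psi(0,0,\tau)=1$, all zeros lie over the three points of order $2$ of
$E$.

The three multiplicities are upper semicontinuous in $\tau$, and their
sum is $\lambda$. Hence they are constant. The group $SL_2(\Z)$ permutes
the three points transitively, so the multiplicities have a common
value $k$, and $\lambda=3k$. The two sides of the asserted formula have
the same zeros and the same factors of automorphy, and both are equal
to $1$ at $y=0$. Therefore they coincide.
\end{proof}

\section{Pontrjagin classes}
\label{sec:pont}

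We can now prove our main result.

\begin{theorem}
\label{thm:main}
Let $S^1$ act smoothly and nontrivially on a cohomology $\C\PP^n$, $M$.
Assume that the equivariant first Pontrjagin class $P$ is positive
definite, and that $P(v)>\frac56P_0(v)$ for some $v\in\R^2$. Then
\[
p(M)=(1+x^2)^{n+1}\,.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:jets}, the Taylor series of $\Psi$ at $y=z=0$ has the same
restrictions to the fixed components as $\Phi$. By \eqref{eq:ring}, it
represents $\Phi$. Set $z=0$, and let $q$ tend to $0$ in
Proposition~\ref{prop:zero}. After rescaling $x$ by $2\pi i$, we obtain
\begin{equation}
\label{eq:ahat}
\widehat A(M)=\cosh^k(x/2)\,\Big(\frac{x}{2\sinh(x/2)}\Big)^{N}\,,
\qquad 3k=N-b<N\,.
\end{equation}

Note that $N-k\equiv b$ modulo $2$, so $(N-k)x$ reduces to $w_2(M)$. By
the Atiyah--Hirzebruch integrality theorem \cite{AH}, the number
$\int_Me^{(N-k)x/2}\widehat A(M)$ is an integer. We compute it from
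\eqref{eq:ahat}, with the substitution $X=e^x$:
\[
\int_Me^{(N-k)x/2}\widehat A(M)
=2^{-k}\sum_{l=0}^k\binom kl
\Res_{X=1}\frac{X^{N-1-l}\,dX}{(X-1)^N}=2^{-k}\,.
\]
Hence $k=0$, and $M$ has the $\widehat A$-class of $\C\PP^n$. This class
determines the rational Pontrjagin classes, and $H^*(M,\Z)$ has no
torsion. The theorem follows.
\end{proof}

Recall that $\Pin(2)$ is the normalizer of the maximal torus $S^1$ in
$SU(2)$. For actions of this group, the definiteness of $P$ can be read
off from $p_1(M)$.

\begin{theorem}
\label{thm:pin}
Let $\Pin(2)$ act smoothly on a cohomology $\C\PP^n$, $M$, trivially on
$H^*(M,\Z)$, and with $S^1$ acting nontrivially. If $n$ is odd, assume
that $\Pin(2)$ has a fixed point. Then $p(M)$ is standard in each of the
following cases.
\begin{enumerate}
\item \label{it:p1}
$b>\frac56(n+1)$.
\item \label{it:p2}
$b>0$, and the normal weights at some component $F_i$ of $M^{S^1}$
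satisfy
\[
\sum_kw_k^2>\frac56\sum_jm_j(a_i-a_j)^2\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Pick $\rho\in\Pin(2)\setminus S^1$. It induces an automorphism of
$H^*_{S^1}(M,\Z)$ which fixes $P$, sends $z$ to $-z$, and sends $y$ to
$y-cz$, for some $c\in\Z$. The quadratic forms invariant under this
substitution are spanned by $(y-\frac c2z)^2$ and $z^2$. Hence
\[
P=b\,\big(y-\tfrac c2z\big)^2+\kappa z^2\,,\qquad\kappa\in\Q\,.
\]
The element $\rho$ acts on the set of components $F_i$ as an involution,
exchanging the weights $a_i$ and $c-a_i$. Some component is invariant.
This is clear if $\Pin(2)$ has a fixed point; if $n$ is even, it holds
because $\sum m_i$ is odd. An invariant component has weight $c/2$, so
$\kappa=P(\frac c2,1)>0$, by \eqref{eq:values}. As $b>0$ in both cases,
$P$ is positive definite.

Now apply Theorem~\ref{thm:main}, with $v=(1,0)$ in case~\eqref{it:p1},
and with $v=(a_i,1)$ in case~\eqref{it:p2}.
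\end{proof}

Every nonabelian compact connected Lie group receives a homomorphism
from $SU(2)$ with finite kernel. So Theorem~\ref{thm:pin} applies to all
effective actions of such groups when $n$ is even, and to those with a
fixed point when $n$ is odd. The inequality on the weights in
case~\eqref{it:p2} holds, in particular, if the representation of $S^1$
at one fixed point agrees with that of the linear action.

\begin{example}
\label{ex:fake}
Let $n\ge3$ be odd, and let $\eta$ be the Hopf bundle over $\C\PP^n$.
Petrie's map $(u,v)\mapsto(\bar uv,u^3+v^2)$ induces a fibre homotopy
equivalence between the sphere bundles of $\eta^2\oplus\eta^3$ and
$\eta\oplus\eta^6$. The difference of these bundles has $p_1=-24x^2$.
In this dimension, the only surgery obstruction is the Kervaire
invariant \cite{Br}, which is additive in the normal invariant
\cite{RS}. Taking even multiples, we get smooth manifolds $M_l$ homotopy
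equivalent to $\C\PP^n$, with $b=n+1-48l$.

If $0<288\,l\le n$, then $\frac56(n+1)<b<n+1$. By
Theorem~\ref{thm:pin}, $M_l$ carries no nontrivial smooth action of
$SU(2)$ or $SO(3)$ with a fixed point.
\end{example}

\begin{example}
\label{ex:petrie}
The hypotheses of Theorem~\ref{thm:main} do not force the isotropy
representations to be the linear ones. Petrie \cite{P} found a circle
action on $\C\PP^3$ with $(a_i)=(0,1,6,7)$, whose weights are $(2,3,7)$
at the two extreme fixed points, and $(2,3,5)$ at the other two. Here
$Q=24z^2$, and $P=4(y-\frac72z)^2+13z^2$ is positive definite, with
$b=4$.
\end{example}

\begin{example}
\label{ex:quadric}
The case $k=1$ of Proposition~\ref{prop:zero} does occur, if one only
asks for the rational cohomology of $\C\PP^n$. For $n$ odd, take a
linear circle action on the smooth quadric in $\C\PP^{n+1}$, and let $x$
be the hyperplane class. With weights $a_j$ symmetric about $0$, one
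finds $Q=3y^2$ and $\Psi=\theta(2y)/2\theta(y)$. The form $P$ is positive
definite, and $b=n-2>\frac56(n+1)$ for $n\ge19$. The characteristic
number from the proof of Theorem~\ref{thm:main} is now an integer,
because $\int x^n=2$.
\end{example}

\begin{remark}
\label{rem:limits}
Each hypothesis of Theorem~\ref{thm:main} corresponds to a vanishing
statement on $E\times E$. The definiteness of $P$ gives
$H^1(\LL_{-P})=0$, and hence the existence of $\Psi$. Inequality
\eqref{eq:hyp} gives $H^0(\LL_{5P_0-6P})=0$, and hence the duplication
formula. For a counterexample to Petrie's conjecture, therefore, either
$P$ fails to be positive definite, or $P\le\frac56P_0$ on all of $\R^2$.
We have not excluded these two cases.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} M.~F.~Atiyah, F.~Hirzebruch,
{\em Riemann--Roch theorems for differentiable manifolds},
Bull. Amer. Math. Soc. {\bf 65} (1959).

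\bibitem{AS} M.~F.~Atiyah, I.~M.~Singer,
{\em The index of elliptic operators. III},
Ann. of Math. {\bf 87} (1968).

\bibitem{B} G.~E.~Bredon,
{\em Introduction to compact transformation groups},
Academic Press, 1972.

\bibitem{Br} W.~Browder,
{\em Surgery on simply-connected manifolds},
Springer, 1972.

\bibitem{Dj} I.~J.~Dejter,
{\em Smooth $S^1$-manifolds in the homotopy type of $\C P^3$},
Michigan Math. J. {\bf 23} (1976).

\bibitem{D1} A.~Dessai,
{\em $\Spin^c$-manifolds with $\Pin(2)$-action},
Math. Ann. {\bf 315} (1999).

\bibitem{D2} A.~Dessai,
{\em Homotopy complex projective spaces with $\Pin(2)$-action},
Topology Appl. {\bf 122} (2002).

\bibitem{DW} A.~Dessai, B.~Wilking,
{\em Torus actions on homotopy complex projective spaces},
Math. Z. {\bf 247} (2004).

\bibitem{G} I.~Grojnowski,
{\em Delocalised equivariant elliptic cohomology}, in: Elliptic
cohomology, London Math. Soc. Lecture Note Ser. {\bf 342}, 2007.

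\bibitem{Ha} A.~Hattori,
{\em $\Spin^c$-structures and $S^1$-actions},
Invent. Math. {\bf 48} (1978).

\bibitem{HY} A.~Hattori, T.~Yoshida,
{\em Lifting compact group actions in fiber bundles},
Japan. J. Math. {\bf 2} (1976).

\bibitem{HM} B.~Heim, A.~Murase,
{\em A characterization of holomorphic Borcherds lifts by symmetries},
Int. Math. Res. Not. (2015).

\bibitem{J} D.~M.~James,
{\em Smooth $S^1$ actions on homotopy $\C P^4$'s},
Michigan Math. J. {\bf 32} (1985).

\bibitem{L} K.~Liu,
{\em On modular invariance and rigidity theorems},
J. Differential Geom. {\bf 41} (1995).

\bibitem{Ma} M.~Masuda,
{\em On smooth $S^1$-actions on cohomology complex projective spaces.
The case where the fixed point set consists of four connected
components}, J. Fac. Sci. Univ. Tokyo {\bf 28} (1981).

\bibitem{Mu} D.~Mumford,
{\em Abelian varieties}, Oxford University Press, 1970.

\bibitem{P} T.~Petrie,
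{\em Smooth $S^1$ actions on homotopy complex projective spaces and
related topics}, Bull. Amer. Math. Soc.  {\bf 78} (1972).

\bibitem{RS} C.~P.~Rourke, D.~P.~Sullivan,
{\em On the Kervaire obstruction},
Ann. of Math. {\bf 94} (1971).

\end{thebibliography}

\end{document}
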